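\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\SI}{\mathbb S}
\newcommand{\dev}{\mathbf{dev}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Aff}{\mathbf{Aff}}

\begin{document}

\title[Connected sums and amenable holonomy]{Connected sums and amenable holonomy of affine and real projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldman asked whether closed affine $3$-manifolds are prime. We prove that a closed affine manifold of any dimension $n\geq 3$ is prime if its holonomy is amenable or if it has a parallel hyperplane field. A closed real projective manifold with amenable holonomy is prime, unless it is a sum of two quotients of homotopy spheres by free involutions. If the holonomy is also infinite, then all its $L^2$-Betti numbers vanish. The main step is a linear isoperimetric inequality for the number of cells of a finite subcomplex of the holonomy cover, valid for every holonomy group. For affine manifolds, the $L^2$-Betti numbers already vanish when the holonomy preserves a probability measure on hyperplane directions.
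\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and history}
An \emph{affine} $n$-manifold is one modelled on $\bR^n$ and its affine group. A \emph{real projective} $n$-manifold is one modelled on $\bR P^n$ and its projective group. Every affine manifold is real projective. We call a closed $n$-manifold \emph{prime} if, whenever it is written as a connected sum, one of the two summands is a homotopy sphere. For $n=3$ this is the usual notion.

Goldman asked whether closed affine $3$-manifolds are prime (see \cite{Choi14}). Cooper and Goldman \cite{CG} asked whether a nontrivial connected sum can be real projective. Choi \cite{Choi14} showed that a closed affine $3$-manifold is prime unless it contains certain solid tori or solid Klein bottles, the toral $\pi$-submanifolds. Using work of Wu, he also settled the case of quotients of domains of $\bR^3$.

The other obstructions we know of require a very small holonomy group or concern the Euler characteristic. Smillie \cite{Sm} excluded affine structures on connected sums of manifolds with finite fundamental groups. Nilpotent holonomy was analysed by Fried, Goldman and Hirsch \cite{FGH} and by Benoist \cite{Ben}. The manifold $\bR P^n\#\bR P^n$ is not real projective for $n\geq 3$; see Cooper and Goldman \cite{CG}, \c{C}oban \cite{Co} and Choi \cite{Choi22}.

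Hirsch and Thurston \cite{HT} proved that closed affine manifolds with amenable holonomy have $\chi=0$. Jo and Kim \cite{JK} proved the same when the holonomy preserves a probability measure on $\bR P^n$. For real projective manifolds with infinite amenable fundamental group, Kim and Lee \cite{KL} proved $\chi\geq 0$, with equality when the developing map is injective. The Euler characteristic cannot detect connected sums in odd dimensions.

We treat all amenable holonomy groups, in all dimensions and with no condition on the developing map. By the Tits alternative these are the virtually solvable holonomy groups. We do \emph{not} decide either question for arbitrary holonomy.

\subsection{Main results}
We write $b^{(2)}_k(M)$ for the $L^2$-Betti numbers of the universal cover. Their alternating sum is $\chi(M)$. A closed real projective $n$-manifold with finite holonomy, $n\geq2$, is covered by $\SI^n$.

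\begin{theorem}\label{thm:proj}
Let $M$ be a closed connected real projective $n$-manifold, $n\geq 3$, with amenable holonomy group.
\begin{itemize}
\item[(i)] If $M=M_1\# M_2$, then either one of $M_1,M_2$ is a homotopy sphere, or both are doubly covered by homotopy spheres.
\item[(ii)] If the holonomy group is infinite, then $b^{(2)}_k(M)=0$ for all $k$. In particular $\chi(M)=0$.
\end{itemize}
\end{theorem}

The standard instance of the second alternative in (i) is $\bR P^n\#\bR P^n$, which is excluded by the papers cited above. For affine manifolds this alternative never occurs, and the hypothesis can be weakened.

\begin{theorem}\label{thm:aff}
Let $M$ be a closed connected affine $n$-manifold, $n\geq 3$.
\begin{itemize}
\item[(i)] If the holonomy group is amenable, or if $M$ has a parallel hyperplane field, then $M$ is prime.
\item[(ii)] Suppose that the linear holonomy preserves a Borel probability measure on the space of linear hyperplanes of $\bR^n$. Then $b^{(2)}_k(M)=0$ for all $k$. Moreover, in every decomposition $M=M_1\#M_2$ one summand is a simply connected rational homology sphere. In particular, $M$ is prime if $n\leq 4$.
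\end{itemize}
\end{theorem}

The hypothesis of (ii) holds in both cases of (i). It also holds when $M$ has a parallel foliation of positive codimension with a parallel transverse conformal Riemannian structure. For $n=3$ it implies that $M$ is irreducible or an $\SI^2$-bundle over the circle, and no information about toral $\pi$-submanifolds is needed.

\begin{corollary}\label{cor:ex}
Let $A$ and $B$ be closed connected $n$-manifolds, $n\geq 4$. Suppose that $\pi_1(A)$ is amenable, and that $B$ is simply connected and is not a homotopy sphere. Then $A\# B$ has no real projective structure.
\end{corollary}

The main step, Theorem \ref{thm:cells}, holds for every holonomy group. It says that a finite subcomplex of the holonomy cover has, up to homotopy, at most a constant times the size of its boundary many cells of dimensions $1,\dots,n-1$. It gives no information when the holonomy is not amenable, since the boundary is then comparable in size to the whole subcomplex.

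\subsection{Outline}
Section \ref{sec:prel} recalls holonomy covers, lower links and Smillie's obstruction. In Section \ref{sec:cells} we prove the isoperimetric inequality. The idea is to pull back from the sphere a piecewise linear function with two critical points. Its complexity on each simplex is bounded, however much the holonomy distorts that simplex.

In Section \ref{sec:amen} we apply the inequality to F{\o}lner sets, in the spirit of Hirsch and Thurston \cite{HT} and of Cheeger and Gromov \cite{ChG}. This proves Theorem \ref{thm:proj}, Theorem \ref{thm:aff}(i) and Corollary \ref{cor:ex}.

In Section \ref{sec:meas} we order the vertices by a random affine function and prove Theorem \ref{thm:aff}(ii). The orthogonalization used there adapts Linnell's argument for orderable groups \cite{Li}, which is in turn close to Arveson's theory of subdiagonal algebras \cite{Ar}.

\section{Preliminary}\label{sec:prel}

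\subsection{Holonomy covers and straight triangulations}
Let $\SI^n$ be the sphere of rays of $\bR^{n+1}$. A closed real projective manifold $M$ has a developing map $\dev:\tilde M\to\SI^n$. This is a local diffeomorphism, equivariant for the holonomy $\pi_1(M)\to\SL_\pm(n+1,\bR)$. It descends to the \emph{holonomy cover} $M_h$, whose deck group is the holonomy group. If $M$ is affine, we may regard $\dev$ as a map to $\bR^n$.

A triangulation of $M$ is \emph{straight} if each lifted simplex develops homeomorphically onto a properly convex projective simplex. In the affine case we ask for an affine simplex. Such triangulations exist. Indeed, lift $\dev$ to a smooth equivariant map into $\bR^{n+1}-\{O\}$, or use $\dev$ itself in the affine case. Interpolate this map linearly on a fine triangulation whose simplices have uniformly bounded shapes. The result is $C^1$-close to the original map on each simplex (Munkres \cite[\S\S 8--9]{Mu}), and so defines a straight triangulation.

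We fix a straight triangulation and lift it to all covers. Let $m$ bound the number of simplices in the closed star of a vertex.

\subsection{Lower links}
Suppose that the vertices of a simplicial complex are totally ordered. The \emph{lower link} $\Lk^-(v)$ is the full subcomplex of the link $\Lk(v)$ on the vertices smaller than $v$. A finite complex is built by adding its vertices in increasing order, each together with the cone on its lower link.

Let $f$ be linear on the simplices of the star of $v$, and suppose $f(u)\neq f(v)$ for all neighbours $u$ of $v$. If the order is induced by $f$, then
\begin{equation}\label{eq:link}
\Lk^-(v)\ \simeq\ \Lk(v)\cap\{f\leq f(v)\}.
\end{equation}
The right side is the link of $v$ in the sublevel set $\{f\leq f(v)\}$. These facts are the basis of piecewise linear Morse theory; see Bestvina and Brady \cite{BB}.

\begin{lemma}\label{lem:afflink}
Let $v$ be a vertex of a straight triangulation of an affine manifold, and let $z$ be a nonconstant affine function on its star. Order the vertices of the star in any way such that $z(u)<z(w)$ implies $u<w$. Then $\Lk^-(v)$ is contractible.
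\end{lemma}

\begin{proof}
The star develops onto a neighbourhood of the point $\dev(v)$, and its simplices span a complete simplicial fan there. Consider the neighbours $u$ with $z(u)=z(v)$. Move each of them slightly, so that $z(u)<z(v)$ if $u<v$ and $z(u)>z(v)$ otherwise. The fan remains a complete simplicial fan. By \eqref{eq:link}, $\Lk^-(v)$ has the homotopy type of a hemisphere.
\end{proof}

\subsection{Smillie's obstruction}
The following is a special case of the obstruction in \cite{Sm}. We include its short proof.

\begin{lemma}\label{lem:smillie}
No closed affine $n$-manifold, $n\geq2$, has fundamental group $\bZ/2*\bZ/2$.
\end{lemma}

\begin{proof}
The group is generated by involutions, so the linear holonomy has determinant $\pm1$. Hence some finite cover $N$ has $\pi_1(N)=\bZ$ and a parallel volume form. The flat bundle $(\tilde N\times\bR^n)/\pi_1(N)$ then carries a closed $n$-form $\omega$ that restricts to the volume form on each fibre.

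The fibres are convex, so $\int_N s^*\omega$ does not depend on the section $s$. For the developing section it is the volume of $N$. But the flat bundle is pulled back from a circle, and the integral vanishes for a pulled-back section. This is a contradiction.
\end{proof}

\section{Counting cells in the holonomy cover}\label{sec:cells}

We consider a regular cover $\hat M\to M$, with deck group $\Gamma$, of one of two kinds.
\begin{itemize}
\item[(P)] $M$ is real projective and $\hat M=M_h$.
\item[(A)] $M$ is affine and $\hat M$ carries a nonconstant function $z$ that is affine in the charts.
\end{itemize}

For a finite set $S$ of vertices of $\hat M$, let $D(S)$ be the full subcomplex on $S$. Let $\partial S$ be the set of vertices of $S$ that have a neighbour outside $S$.

A simplex of $D(S)$ is \emph{peripheral} if all its vertices are in $\partial S$. There are at most $m|\partial S|$ peripheral simplices. Any other simplex of $D(S)$ has a vertex whose whole closed star lies in $D(S)$. Thus every point of $D(S)$ outside the peripheral simplices is an interior point of $D(S)$ in $\hat M$.

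\begin{theorem}\label{thm:cells}
There is a constant $C$, depending only on $n$ and $m$, with the following property. In cases {\rm (P)} and {\rm (A)}, each $D(S)$ is homotopy equivalent to a finite CW complex having at most $C|\partial S|$ cells of dimensions $1,\dots,n-1$.
\end{theorem}

\begin{proof}
\emph{Case {\rm (A)}.} Order $S$ by $z$, breaking ties arbitrarily, and add the vertices in this order. By Lemma \ref{lem:afflink}, adding a vertex of $S-\partial S$ does not change the homotopy type. Adding a vertex of $\partial S$ attaches at most $m$ cells.

\emph{Case {\rm (P)}.} Let $\Delta\subset\bR^{n+1}$ be an $(n+1)$-simplex with $O$ in its interior. Identify $\SI^n$ with $\partial\Delta$ radially. Then $\dev$ becomes a local homeomorphism $F:\hat M\to\partial\Delta$.

Cut each simplex of $D(S)$ by the preimages of the faces of $\Delta$. The pieces form a polyhedral complex, and $F$ maps each piece homeomorphically onto a convex polytope in a face of $\Delta$. Each simplex is cut into a bounded number of pieces. Each piece is the intersection of two spherical simplices, so it has a bounded number of faces. Both bounds depend only on $n$.

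Give each piece the affine structure pulled back by $F$, and triangulate the complex without adding vertices. We obtain a subdivision $D'$ of $D(S)$ such that $F$ is linear and injective on each of its simplices. Each simplex of $D(S)$ contains at most $c=c(n)$ simplices of $D'$.

Choose a linear function $\ell$ on $\bR^{n+1}$ that is injective on the finite set formed by the vertices of $\Delta$ and the images of the vertices of $D'$. Then $\ell\circ F$ takes different values at adjacent vertices. Order the vertices of $D'$ by $\ell\circ F$, breaking ties arbitrarily, and add them in this order.

Let $v$ be a vertex of $D'$ that lies in no peripheral simplex, and put $y=F(v)$. Then $F$ is a piecewise linear homeomorphism from a neighbourhood of $v$ in $D'$ onto a neighbourhood of $y$ in $\partial\Delta$. There are three possibilities.
\begin{itemize}
\item The point $y$ is the minimum of $\ell$ on $\Delta$. Then $\Lk^-(v)$ is empty, and we add a $0$-cell.
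\item The point $y$ is the maximum of $\ell$ on $\Delta$. Then $\Lk^-(v)$ is an $(n-1)$-sphere, and we add an $n$-cell.
\item The point $y$ is neither. Then $\partial\Delta\cap\{\ell\leq\ell(y)\}$ is the boundary of the convex polytope $\Delta\cap\{\ell\leq \ell(y)\}$ with the interior of one facet removed. So it is a piecewise linear $n$-ball with $y$ on its boundary, and the link of $y$ in it is a ball. By \eqref{eq:link}, $\Lk^-(v)$ is contractible, and the homotopy type does not change.
\end{itemize}

At most $cm|\partial S|$ vertices of $D'$ lie in peripheral simplices. Each of them belongs to at most $cm$ simplices of $D'$, so adding it attaches at most $cm$ cells. The theorem follows with $C=c^2m^2$.
\end{proof}

\section{Amenable holonomy}\label{sec:amen}

In this section $n\geq3$, the cover $\hat M$ is of kind (P) or (A), and $\Gamma$ is amenable.

\subsection{F{\o}lner subcomplexes}
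Choose nonempty finite sets $\Phi_i\subset\Gamma$ such that
\[
|\Phi_i\gamma\,\triangle\,\Phi_i|=o(|\Phi_i|)\quad\hbox{for each }\gamma\in\Gamma .
\]
If $\Gamma$ is finite, take $\Phi_i=\Gamma$. Let $V_0$ be a set of orbit representatives for the vertices of $\hat M$. Put $S_i=\Phi_iV_0$ and $D_i=D(S_i)$. The F{\o}lner condition has two consequences.
\begin{itemize}
\item[(F1)] $|\partial S_i|=o(|\Phi_i|)$.
\item[(F2)] For each compact $W\subset\hat M$, we have $\gamma W\subset D_i$ for all but $o(|\Phi_i|)$ elements $\gamma\in\Phi_i$.
\end{itemize}
By (F1) and Theorem \ref{thm:cells},
\begin{equation}\label{eq:few}
\hbox{$D_i$ has a CW model with $o(|\Phi_i|)$ cells of dimensions $1,\dots,n-1$.}
\end{equation}

\subsection{Connected sums}
Suppose that $M=M_1\#M_2$ along a sphere $\Sigma$. Let $W_j\subset M$ be the copy of $M_j$ with an open ball removed. Choose a lift $\hat\Sigma$ of $\Sigma$. Since $\Sigma$ is simply connected, its lifts are the pairwise distinct spheres $\gamma\hat\Sigma$, $\gamma\in\Gamma$.

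Let $\hat W_j$ be the component of the preimage of $W_j$ that contains $\hat\Sigma$. Let $\Gamma_j$ be its stabilizer and put $a_j=|\Gamma_j|$, with $1/\infty=0$. Then $\hat W_j$ is compact exactly when $a_j$ is finite. In that case the number of distinct translates $\gamma\hat W_j$ with $\gamma\in\Phi_i$ is
\begin{equation}\label{eq:pieces}
|\Phi_i\Gamma_j|/a_j=(1/a_j+o(1))\,|\Phi_i|,
\end{equation}
and all but $o(|\Phi_i|)$ of them lie in $D_i$, by (F2).

\begin{lemma}\label{lem:finite}
If $a_j$ is finite, then $M_j$ has an $a_j$-fold cover that is a homotopy sphere.
\end{lemma}

\begin{proof}
Cap off the boundary spheres of $\hat W_j$ by balls. This gives a closed $a_j$-fold cover $N$ of $M_j$. Choose a single ball in $N$ whose interior contains the capping balls, and let $W'\subset \hat W_j$ be the complement of that interior.

By \eqref{eq:pieces}, $D_i$ contains $r_i=(1/a_j+o(1))|\Phi_i|$ disjoint copies of $W'$. Collapse to a point everything outside the interiors of these copies. We get a map from $D_i$ to a wedge of $r_i$ copies of $N$.

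The collapse $W'\to N$ is surjective on $\pi_1$. It is also surjective on $H_k(\,\cdot\,;\bF)$ for $0<k<n$ and every field $\bF$. By Grushko's theorem, the ranks of the fundamental groups of the components of $D_i$ therefore add up to at least $r_i\operatorname{rank}\pi_1(N)$. Likewise $b_k(D_i;\bF)\geq r_i\,b_k(N;\bF)$.

The sum of the ranks is at most the number of $1$-cells of a CW model, and $b_k(D_i;\bF)$ is at most the number of $k$-cells. By \eqref{eq:few}, $N$ is simply connected and $b_k(N;\bF)=0$ for $0<k<n$ and all $\bF$. Hence $N$ is a homotopy sphere.
\end{proof}

\begin{lemma}\label{lem:count}
We have $1/a_1+1/a_2\geq1$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of spheres $\gamma\hat\Sigma\subset D_i$ with $\gamma\in\Phi_i$. By (F2), $|\mathcal S|=(1-o(1))|\Phi_i|$.

A sum of members of $\mathcal S$ vanishes in $H_{n-1}(\hat M;\bZ/2)$ only if it bounds a union of relatively compact components of $\hat M-\bigcup\mathcal S$. Each such component contains the interior of a compact piece $\gamma\hat W_j$ with $\gamma\in\Phi_i$. Different components contain different pieces.

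By \eqref{eq:pieces}, the space of relations among the members of $\mathcal S$ thus has dimension at most $(1/a_1+1/a_2+o(1))|\Phi_i|$. All these spheres lie in $D_i$, so
\[
b_{n-1}(D_i;\bZ/2)\geq(1-1/a_1-1/a_2-o(1))\,|\Phi_i| .
\]
The left side is $o(|\Phi_i|)$ by \eqref{eq:few}.
\end{proof}

\begin{proposition}\label{prop:sum}
Either one of $M_1,M_2$ is a homotopy sphere, or both are doubly covered by homotopy spheres.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:count}, either some $a_j$ equals $1$, or $a_1=a_2=2$. Apply Lemma \ref{lem:finite}.
\end{proof}

\subsection{$L^2$-Betti numbers}
We use the standard properties of von Neumann dimension; see L\"uck \cite[Chapter 1]{Lu}. The group $\pi_1(M)$ need not be amenable in the next statement.

\begin{proposition}\label{prop:l2}
If $\Gamma$ is infinite, then $b_k^{(2)}(M)=0$ for all $k$.
\end{proposition}

\begin{proof}
The cases $k=0$ and $k=n$ hold because $\pi_1(M)$ is infinite. Let $0<k<n$ and $K=\pi_1(\hat M)$. Let $\tilde D_i\subset\tilde M$ be the preimage of $D_i$. It is a free cocompact $K$-complex.

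On the $\ell^2$ $k$-chains of $\tilde M$, let $P$ be the orthogonal projection onto the harmonic chains. Let $R$ be the orthogonal projection onto the chains supported in $\tilde D_i$. By (F2), each $k$-simplex of $M$ has at least $(1-o(1))|\Phi_i|$ lifts in $D_i$. Hence
\begin{equation}\label{eq:trace}
\operatorname{tr}_K(RPR)\geq(1-o(1))\,|\Phi_i|\,b^{(2)}_k(M).
\end{equation}

Let $E$ be the space of $\ell^2$ $k$-cocycles of $\tilde D_i$ whose boundary is supported on lifts of peripheral simplices. We claim that $Ra\in E$ for every harmonic chain $a$. Restriction to $\tilde D_i$ preserves cocycles. Also $\partial Ra$ agrees with $\partial a=0$ on each nonperipheral $(k-1)$-simplex of $\tilde D_i$, since all its cofaces lie in $\tilde D_i$. This proves the claim.

So $RPR$ is a positive contraction with image in $E$, and its trace is at most $\dim_K E$. The kernel of $\partial$ on $E$ consists of the harmonic chains of $\tilde D_i$. Therefore
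\[
\operatorname{tr}_K(RPR)\leq b^{(2)}_k(\tilde D_i;K)+m|\partial S_i| .
\]
By homotopy invariance, $b^{(2)}_k(\tilde D_i;K)$ is at most the number of $k$-cells of any CW model of $D_i$. By \eqref{eq:few} and (F1), the right side is $o(|\Phi_i|)$. Now compare with \eqref{eq:trace}.
\end{proof}

\subsection{Proofs of the results on amenable holonomy}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Apply Propositions \ref{prop:sum} and \ref{prop:l2} to the holonomy cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aff}{\rm (i)}]
If the holonomy is amenable, the holonomy cover is of kind (A), with $z$ any coordinate of $\dev$.

If there is a parallel hyperplane field, the linear holonomy preserves a hyperplane $U$. So $\pi_1(M)$ acts affinely on the line $\bR^n/U$. Let $\hat M$ be the cover corresponding to the kernel of this action. It is of kind (A), with $z$ the composite of $\dev$ and the projection to $\bR^n/U$. Its deck group is a subgroup of the solvable group $\Aff(\bR)$.

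In both cases Proposition \ref{prop:sum} applies. Its second alternative gives $\pi_1(M)=\bZ/2*\bZ/2$, contrary to Lemma \ref{lem:smillie}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
The holonomy group of a real projective structure on $A\#B$ would be a quotient of $\pi_1(A)$, and so would be amenable. The summand $B$ is simply connected, so its number $a_j$ is $1$. By Lemma \ref{lem:finite}, $B$ would be a homotopy sphere.
\end{proof}

\section{Invariant measures on hyperplane directions}\label{sec:meas}

Under the hypothesis of Theorem \ref{thm:aff}(ii), there may be no suitable amenable cover. We use a random order on the universal cover instead.

\subsection{Random orders}

\begin{proposition}\label{prop:random}
Let a group $\pi$ act freely and cocompactly on a simplicial complex $X$. Suppose that there is a $\pi$-invariant probability measure on the total orders of the vertices, such that almost surely every lower link is contractible. Then $b_k^{(2)}(X;\pi)=0$ for all $k$.
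\end{proposition}

\begin{proof}
Let $C_k$ be the space of $\ell^2$ $k$-chains, and let $B_{k-1}$ be the closure of $\partial C_k$. Let $T_k$ be a set of orbit representatives for the $k$-simplices. Then
\begin{equation}\label{eq:betti}
b^{(2)}_k(X;\pi)=|T_k|-\dim_\pi B_k-\dim_\pi B_{k-1},
\end{equation}
where $B_{-1}=0$.

Fix an order for which all lower links are contractible. Let $C_k(v)$ be the finite-dimensional span of the $k$-simplices whose largest vertex is $v$. The boundary of an element of $C_k(v)$ lies in $\bigoplus_{u\leq v}C_{k-1}(u)$. Write $\partial_v$ for its component in $C_{k-1}(v)$, and let $r_k(v)$ be the rank of $\partial_v$ on $C_k(v)$.

The complex $(C_*(v),\partial_v)$ is the augmented chain complex of $\Lk^-(v)$, shifted by one. It is therefore exact, and
\begin{equation}\label{eq:exact}
\dim C_k(v)=r_k(v)+r_{k+1}(v).
\end{equation}

Fix $k\geq1$. Let $R_v$ be the closed span of the spaces $\partial C_k(u)$ with $u<v$. Put $R_v^+=R_v+\partial C_k(v)$, and let $U_v$ be the orthogonal complement of $R_v$ in $R_v^+$.

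If $u<v$, then $U_u\subset R_v$. So the $U_v$ are mutually orthogonal finite-dimensional subspaces of $B_{k-1}$. The coordinate projection onto $C_{k-1}(v)$ vanishes on $R_v$ and maps $R_v^+$ onto $\partial_vC_k(v)$. Hence $\dim U_v\geq r_k(v)$.

Let $Q_v$ be the orthogonal projection onto $U_v$. It depends measurably and equivariantly on the order. Let $Q$ be the orthogonal projection onto $B_{k-1}$, which does not depend on the order. By Bessel's inequality and the invariance of the measure,
\begin{align*}
\dim_\pi B_{k-1}=\sum_{\sigma\in T_{k-1}}\|Q\sigma\|^2
&\geq\sum_{\sigma\in T_{k-1}}\sum_{v\in T_0}\sum_{\gamma\in\pi}\mathbb E\,\|Q_{\gamma v}\sigma\|^2\\
&=\sum_{v\in T_0}\sum_{\sigma\in T_{k-1}}\sum_{\gamma\in\pi}\mathbb E\,\|Q_{v}\gamma^{-1}\sigma\|^2\\
&=\sum_{v\in T_0}\mathbb E\dim U_v\ \geq\ \sum_{v\in T_0}\mathbb E\,r_k(v).
\end{align*}
The resulting inequality is trivial for $k=0$, since $r_0(v)=0$.

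Each simplex has exactly one largest vertex. So the same interchange of sums gives $\sum_{v\in T_0}\mathbb E\dim C_k(v)=|T_k|$. Together with \eqref{eq:exact}, this shows that $\dim_\pi B_k+\dim_\pi B_{k-1}\geq|T_k|$. Now apply \eqref{eq:betti}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:aff}{\rm (ii)}}
Lift the invariant measure symmetrically to the sphere of rays of linear forms on $\bR^n$. Choose a ray $\bR_+h$ according to the lifted measure. Independently, give the vertices of $\tilde M$ independent uniform labels in $[0,1]$. Order the vertices by $h\circ\dev$, and break ties by the labels.

For $\gamma\in\pi_1(M)$ with linear holonomy $L(\gamma)$, we have
\[
h\circ\dev\circ\gamma=(h\circ L(\gamma))\circ\dev+\hbox{constant}.
\]
So the law of the order is invariant. Every lower link is contractible by Lemma \ref{lem:afflink}. Proposition \ref{prop:random} gives $b^{(2)}_k(M)=0$ for all $k$.

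Now let $M=M_1\#M_2$, and put $G_j=\pi_1(M_j)$ and $\pi=\pi_1(M)=G_1*G_2$. If both $G_j$ are nontrivial, the formula for free products \cite{ChG}, \cite[Theorem 1.35]{Lu} gives
\[
0=b_1^{(2)}(M)\geq 1-1/|G_1|-1/|G_2| .
\]
Then both groups have order $2$, contrary to Lemma \ref{lem:smillie}. So we may assume that $M_2$ is simply connected.

The lifts of $W_2$ to $\tilde M$ are then disjoint copies of $W_2$, permuted freely by $\pi$. Including these copies, and then collapsing their complement, gives maps
\[
\ell^2(\pi)\otimes H_k(W_2;\bR)\longrightarrow H_k^{(2)}(\tilde M)\longrightarrow\ell^2(\pi)\otimes H_k(M_2;\bR).
\]
For $0<k<n$ their composite is an isomorphism. Hence $b_k(M_2;\bR)\leq b^{(2)}_k(M)=0$, and $M_2$ is a rational homology sphere.

Finally, a simply connected closed manifold of dimension $3$ or $4$ has torsion-free homology. So for $n\leq4$ the manifold $M_2$ is a homotopy sphere. \qed

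\end{document}
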